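# A SHORT PROOF OF POSTERIOR CONSISTENCY FOR BINARY REGRESSION WITH A GAUSSIAN PROCESS PRIOR

Claude

*Autonomous unpublished manuscript*

Suppose that the success probability of a binary response is a link function applied to a Gaussian process with random scale and bandwidth. Ghosal and Roy showed that the posterior distribution is $L_1$-consistent for random covariates, for fixed designs and, in Lebesgue distance, for well-spread designs on an interval. We derive all three theorems from one elementary inequality. The proof interpolates the process on a lattice and counts the sign vectors that the interpolant can produce. It needs no sieve, metric entropy, bound on Gaussian suprema or general consistency theorem. The smoothness assumptions are weaker than the original ones, and the convergence is exponentially fast.

**1. Introduction.** Let $Y$ be a binary variable whose success probability $p(x)$ depends on a covariate $x\in\mathbb R^d$. Choudhuri, Ghosal and Roy [4] proposed the prior $p=H(\eta)$, where $H$ is a link function and $\eta$ is a Gaussian process with random scale and bandwidth. Ghosal and Roy [8] proved its consistency in three settings.

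Their proof checks the conditions of two general theorems descended from Schwartz [11]. For this they use the Karhunen–Loève expansion, differentiability of sample paths, tail bounds for the suprema of derivative processes, the metric entropy of smoothness classes and, on an interval, Bernstein polynomials. Choi [2] obtained variants under other smoothness and design conditions, and Choi and Schervish [3] treated additive errors. Van der Vaart and van Zanten [12, 14] found rates of contraction, in [14] for randomly rescaled analytic stationary fields. Their method combines Borell's inequality, entropy bounds and general rate theorems.

These approaches construct a set of functions with small entropy that carries nearly all the prior mass. We do not construct such a set. Writing $p_i$ and $p_{0i}$ for the values of $p$ and of the true function $p_0$ at the $i$th covariate, we start from

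$$|p_i-p_{0i}|=s_i(Y_i-p_{0i})+s_i(p_i-Y_i),\qquad s_i=\operatorname{sgn}(p_i-p_{0i}).$$

The second term is centered when the data come from the Bayesian model, and exponential bounds in that model carry over to the true one. The first term is centered under the truth for fixed signs, so it is enough to have few sign vectors. We achieve this by taking the signs from a lattice interpolant of $\eta$. Only the variance of the interpolation error has to be estimated, and the size and regularity of the interpolant play no role.

The ingredients are classical. The transfer of exponential bounds goes back to Schwartz [11] and Barron [1], and Kleijn [10] developed it under the name of remote contiguity. The count of sign vectors is due to Schläfli; see Cover [6]. Measuring $L_1$-distance through the set where one function exceeds another is the idea behind Yatracos's estimator [15], and related sets appear in the tests of [8]. Our contribution is the combination, which we have not seen elsewhere. Beyond calculus and basic probability, we quote only Hoeffding's inequality and Kolmogorov's continuity criterion.

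Section 2 states the theorems and compares the hypotheses with those of [8]. Sections 3–5 contain five short lemmas, and Section 6 proves the theorems. Two hypotheses of [8] must be read as they are used there and not as they are printed. The Appendix, which is not part of the proof, shows that the literal versions are insufficient.

**2. Main results.** Let $H$ be a strictly increasing distribution function on $\mathbb R$ with Lipschitz constant $L$. Given covariates $X_1,\dots,X_n\in\mathfrak X$, the responses $Y_i$ are independent Bernoulli variables with means $p(X_i)$. The prior $\Pi$ is defined by

$$p=H(\eta),\qquad \eta=\mu+W,\qquad W(x)=\tau^{-1/2}\xi(\lambda x).\tag{2.1}$$

Here $\xi$ is a centered Gaussian process on $\mathbb R^d$ with covariance $\sigma_0$, and the positive variables $\tau\sim\Pi_\tau$ and $\lambda\sim\Pi_\lambda$ are independent of $\xi$. Given $(\tau,\lambda)$, the covariance of $W$ is $\sigma(u,u')=\tau^{-1}\sigma_0(\lambda u,\lambda u')$. The true response function is $p_0=H(\eta_0)$, and $P_0^n$ is the true law of the data.

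Let $\bar{\mathcal A}$ be the uniform closure on $\mathfrak X$ of the functions

$$x\mapsto\sum_{j=1}^k a_j\sigma_0(\lambda x,\lambda t_j),\qquad k\ge1,\ a_j\in\mathbb R,\ t_j\in\mathfrak X,\ \lambda>0.$$

Fix an integer $\alpha\ge1$.

ASSUMPTION (P). The kernel $\sigma_0$ is $2\alpha$ times continuously differentiable, and the derivatives $D_u^vD_{u'}^w\sigma_0(u,u')$ with $|v|=|w|=\alpha$ are bounded. The function $\mu$ is continuous, and $\Pi_\lambda$ charges every open interval in $(0,\infty)$.

ASSUMPTION (C). The set $\mathfrak X\subset\mathbb R^d$ is compact.

ASSUMPTION (T). We have $\eta_0-\mu\in\bar{\mathcal A}$.

ASSUMPTION (G). There are $c>0$ and positive sequences $\tau_n,\lambda_n$ with

$$\Pi_\tau(\tau<\tau_n)\le e^{-cn},\qquad \Pi_\lambda(\lambda>\lambda_n)\le e^{-cn},\qquad \tau_n^{-1}\lambda_n^{2\alpha}=O(n^{2\alpha/d-1}).$$

By (P), $\mathrm E(\xi(u)-\xi(u'))^2=O(\|u-u'\|^2)$ on bounded sets. Kolmogorov's criterion gives a Gaussian process with this property a continuous version, and we use that version.

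A sequence is *exponentially small* if it is eventually at most $e^{-c'n}$ for some $c'>0$. The conclusions below therefore imply convergence to zero in $P_0^n$-probability, which is the assertion of [8].

2.1. *Random covariate.* Suppose first that the $X_i$ are drawn independently from a distribution $Q$ on $\mathfrak X$.

THEOREM 1. *Under* (P), (C), (T) *and* (G), *for every $\varepsilon>0$ the $P_0^n$-expectation of*

$$\Pi\Big(\int|p-p_0|\,dQ>\varepsilon\ \Big|\ X_1,Y_1,\dots,X_n,Y_n\Big)$$

*is exponentially small.*

If $Q$ has a density bounded away from zero, the same follows for $\int|p-p_0|\,dx$.

2.2. *Designed covariate.* Now let $X_i=x_{i,n}$ be any nonrandom triangular array in $\mathfrak X$. For both kinds of covariate, write $Q_n=n^{-1}\sum_i\delta_{X_i}$.

THEOREM 2. *Under* (P), (C), (T) *and* (G), *for every $\varepsilon>0$ the $P_0^n$-expectation of*

$$\Pi\Big(\int|p-p_0|\,dQ_n>\varepsilon\ \Big|\ Y_1,\dots,Y_n\Big)$$

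*is exponentially small.*

2.3. *One-dimensional covariate.* Let $\mathfrak X=[a,b]$. Order the design points as $a=x_{0,n}\le x_{1,n}\le\dots\le x_{n,n}\le x_{n+1,n}=b$, and put $S_{i,n}=x_{i+1,n}-x_{i,n}$ for $0\le i\le n$.

ASSUMPTION (U). For each $\delta>0$ there is a $K_1>0$ such that, for all large $n$, the spacings $S_{i,n}$ exceeding $K_1/n$ have sum at most $\delta$.

THEOREM 3. *Suppose that* (T) *and* (U) *hold, and that* (P) *and* (G) *hold with $\alpha=1$. Then for every $\varepsilon>0$ the $P_0^n$-expectation of*

$$\Pi\Big(\int_a^b|p-p_0|\,dx>\varepsilon\ \Big|\ Y_1,\dots,Y_n\Big)$$

*is exponentially small.*

2.4. *Remarks.*

REMARK 1. The growth condition of [8] asks, for all $b_1,b_2>0$, for a sequence $M_n$ with $M_n^2\tau_n\lambda_n^{-2\alpha}\ge b_1n$ and $M_n^{d/\alpha}\le b_2n$. Eliminating $M_n$ for any one pair $(b_1,b_2)$ gives (G). Their Theorem 3 assumes $\tau_n^{-1}\lambda_n^4=O(n)$. Since $\lambda_n\to\infty$, this implies $\tau_n^{-1}\lambda_n^2=O(n)$, which is (G) for $\alpha=d=1$.

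We use $2\alpha$ derivatives of the kernel in place of $2\alpha+2$, and two in place of six in Theorem 3. We do not need a nonsingular kernel, absolutely continuous hyperpriors, or derivatives of $\mu$ and $\eta_0$.

REMARK 2. At four points we follow the way [8] uses its hypotheses.

(a) The displayed growth condition there has $\lambda_n^{-2}$. Remark 1 and the proof of Lemma 1 of that paper use $\lambda_n^{-2\alpha}$, as we do.

(b) By the Cauchy–Schwarz inequality, the boundedness in (P) says that the derivatives of $\xi$ of order $\alpha$ have uniformly bounded variances. This is not listed in [8], but the proof of their Lemma 1 invokes it for all orders up to $\alpha$. It is automatic for stationary kernels.

(c) In [8], $\mu$ and $\eta_0$ each belong to $\bar{\mathcal A}$, which is treated as a linear space, and one is subtracted from the other. Assumption (T) records the property used. Their Theorem 3 relies on it through the proof of their Theorem 2.

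(d) The spacings in (U) include the two end gaps. Otherwise a design confined to half of the interval would qualify.

Without either (a) or (b), Theorems 1 and 2 are false; see the Appendix.

**3. Uniform balls and a change of measure.** The first lemma is the standard support argument for Gaussian measures (cf. [13], Section 5).

LEMMA 1. *Under* (P), (C) *and* (T), *$\Pi(\|\eta-\eta_0\|_\infty<\varepsilon)>0$ for every $\varepsilon>0$.*

PROOF. By (T), some function $g_\lambda=\sum_ja_j\sigma_0(\lambda\,\cdot\,,\lambda t_j)$ is within distance less than $\varepsilon/2$ of $\eta_0-\mu$. By continuity of $\sigma_0$, this remains true for all $\lambda$ in an open interval, which has positive prior mass. It therefore suffices to fix $(\tau,\lambda)$ and show that $\mathrm P(\|W-g_\lambda\|_\infty<\varepsilon/2)>0$.

Since $C(\mathfrak X)$ is separable, $W$ lies in some open ball of radius $\varepsilon/4$ with probability $q>0$. If $W'$ is an independent copy, then $(W-W')/\sqrt2$ has the law of $W$. Hence $\mathrm P(\|W\|_\infty<\varepsilon/2)\ge q^2$.

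The variable $Z=\tau\sum_ja_jW(t_j)$ satisfies $\operatorname{cov}(W(x),Z)=g_\lambda(x)$. As moment generating functions show, reweighting by $e^Z/\mathrm Ee^Z$ gives $W$ the mean $g_\lambda$ and leaves its covariance unchanged. The required event thus has probability at least $q^2$ under an equivalent measure. □

We use two joint laws for the parameter $\theta=(\tau,\lambda,\xi)$ and the data. The covariates have their true distribution under both.

- Under $\mathbb P$, the parameter is drawn from the prior, independently of the covariates, and the responses are generated from $p$.
- Under $\mathbb P_0$, the data have law $P_0^n$, and the parameter is then drawn from the posterior.

The expectations in Theorems 1–3 are $\mathbb P_0$-probabilities.

LEMMA 2. *Under* (P), (C) *and* (T), *if $\mathbb P(E_n)$ is exponentially small, then so is $\mathbb P_0(E_n)$.*

PROOF. Put $f_p=\prod_ip(X_i)^{Y_i}(1-p(X_i))^{1-Y_i}$ and $m=\int f_p\,d\Pi$. The conditional law of $\theta$ given the data is the same under both measures, so

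$$d\mathbb P_0/d\mathbb P=f_{p_0}/m.\tag{3.1}$$

Let $\delta>0$. Since $p_0$ is bounded away from 0 and 1, there is a uniform ball $B$ around $\eta_0$ on which $p\ge e^{-\delta}p_0$ and $1-p\ge e^{-\delta}(1-p_0)$. Then $m\ge\Pi(B)e^{-n\delta}f_{p_0}$ for all data, and $\Pi(B)>0$ by Lemma 1. Thus $\mathbb P_0(E_n)\le e^{n\delta}\mathbb P(E_n)/\Pi(B)$, where $\delta$ is arbitrary. □

**4. Interpolation and tail probabilities.** In this section $C$ denotes constants depending only on $\alpha,d,\mathfrak X$ and $\sigma_0$.

LEMMA 3. *Assume* (P) *and* (C), *and let $0<h\le1$. There are a set $\mathcal Z_h$ of at most $Ch^{-d}$ points and nonrandom weights $\ell_z(x)$ such that $W_h(x)=\sum_{z\in\mathcal Z_h}\ell_z(x)W(z)$ satisfies*

$$\operatorname{var}\big(W(x)-W_h(x)\mid\tau,\lambda\big)\le C\tau^{-1}(\lambda h)^{2\alpha},\qquad x\in\mathfrak X.\tag{4.1}$$

PROOF. Given $x$, take the nodes $h(\lfloor x/h\rfloor+j)$, $j\in\{0,\dots,\alpha-1\}^d$, with the integer part taken coordinatewise. Let $\ell_z(x)$ be the weights of tensor-product Lagrange interpolation at these nodes, and zero for other $z$. As $x$ ranges over $\mathfrak X$, at most $Ch^{-d}$ nodes occur. The weights are bounded by $C$, because after rescaling by $h$ they are values of fixed polynomials on $[0,1]^d$.

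The functional $\Delta f=f(x)-\sum_z\ell_z(x)f(z)$ vanishes on polynomials of degree less than $\alpha$. Subtracting from $f$ its Taylor polynomial at $x$ therefore gives

$$|\Delta f|\le Ch^\alpha\max_{|w|=\alpha}\|D^wf\|_\infty.$$

The variance in (4.1) equals $\Delta_u\Delta_{u'}\sigma(u,u')$. Applying the last bound in $u$ and then in $u'$, we find that it is at most

$$Ch^{2\alpha}\max_{|v|=|w|=\alpha}\|D_u^vD_{u'}^w\sigma\|_\infty\le C\tau^{-1}(\lambda h)^{2\alpha}.\qquad\square$$

When (P) holds with $\alpha=1$, the same argument with $\Delta f=f(x)-f(x')$ gives

$$\operatorname{var}\big(W(x)-W(x')\mid\tau,\lambda\big)\le C\tau^{-1}\lambda^2\|x-x'\|^2.\tag{4.2}$$

LEMMA 4. *Let $R$ be a measurable centered Gaussian process with $\operatorname{var}R(x)\le v$ for all $x$. For every probability measure $\nu$ and every $\varepsilon>0$,*

$$\mathrm P\Big(\int|R|\,d\nu\ge\varepsilon\Big)\le2e^{-\varepsilon^2/(2v)}.$$

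PROOF. For $r>0$, Jensen's inequality gives $\mathrm E\exp(r\int|R|\,d\nu)\le\int\mathrm Ee^{r|R|}\,d\nu\le2e^{r^2v/2}$. Apply Markov's inequality with $r=\varepsilon/v$. □

**5. Counting sign vectors.** Put $\operatorname{sgn}y=1$ if $y>0$, and $\operatorname{sgn}y=-1$ otherwise.

LEMMA 5. *Let $f_1,\dots,f_n$ be affine functions on $\mathbb R^k$, and let $0<\beta\le1$. The vector $(\operatorname{sgn}f_1,\dots,\operatorname{sgn}f_n)$ takes at most $(1+\beta)^n\beta^{-k}$ values.*

PROOF. Let $N(n,k)$ be the largest possible number of values, so that $N(0,k)=N(n,0)=1$. The first $n-1$ signs partition $\mathbb R^k$ into convex cells. If $f_n$ takes both signs on a cell, then $\{f_n=0\}$ is a hyperplane and meets that cell. A hyperplane meets at most $N(n-1,k-1)$ cells. Hence

$$N(n,k)\le N(n-1,k)+N(n-1,k-1).$$

The stated bound is at least 1 and satisfies this recursion with equality. □

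**6. Proof of the main theorems.** We use Hoeffding's inequality [9] in the following form. If $U_1,\dots,U_n$ are independent and centered, and each takes values in an interval of length one, then $\mathrm P(n^{-1}\sum_iU_i\ge\varepsilon)\le e^{-2n\varepsilon^2}$.

PROOF OF THEOREM 2. The estimates below are conditional on the covariates and uniform in them, so they also hold for random covariates.

Fix $0<\varepsilon<1$ and put $\beta=\varepsilon^2/2$. Apply Lemma 3 with $h=Kn^{-1/d}$, for $n$ large enough that $h\le1$. The number of nodes is $k\le Cn/K^d$. Choose the constant $K$ so large that $\beta^{-k}\le e^{\beta n}$, and define

$$\tilde p=H(\mu+W_h),\qquad s_i=\operatorname{sgn}\big(\mu(X_i)+W_h(X_i)-\eta_0(X_i)\big).$$

Each $s_i$ is the sign of an affine function of the $k$ values $W(z)$, $z\in\mathcal Z_h$. By Lemma 5, the vector $s$ lies in a set $\mathcal S$ that depends only on the covariates and has at most $e^{2\beta n}=e^{n\varepsilon^2}$ elements.

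Let the subscript $i$ denote evaluation at $X_i$. Since $H$ is increasing, $|\tilde p_i-p_{0i}|=s_i(\tilde p_i-p_{0i})$. Consequently $|p_i-p_{0i}|\le s_i(p_i-p_{0i})+2|p_i-\tilde p_i|$, and averaging gives

$$\int|p-p_0|\,dQ_n\le\frac1n\sum_is_i(Y_i-p_{0i})+\frac1n\sum_is_i(p_i-Y_i)+2L\int|W-W_h|\,dQ_n.\tag{6.1}$$

Call the three terms on the right $T_1,T_2,T_3$.

Under $\mathbb P_0$, the $Y_i$ are independent with means $p_{0i}$. Hoeffding's inequality and a union bound over $\mathcal S$ give

$$\mathbb P_0(T_1>\varepsilon)\le e^{n\varepsilon^2}e^{-2n\varepsilon^2}=e^{-n\varepsilon^2}.$$

Under $\mathbb P$, given $\theta$, the signs are fixed and the $Y_i$ are independent with means $p_i$. Hence

$$\mathbb P(T_2>\varepsilon)\le e^{-2n\varepsilon^2}.$$

Outside an event of prior probability at most $2e^{-cn}$, we have $\tau\ge\tau_n$ and $\lambda\le\lambda_n$. By (G), the variance in (4.1) is then at most

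$$CK^{2\alpha}\tau_n^{-1}\lambda_n^{2\alpha}n^{-2\alpha/d}=O(1/n).$$

Lemma 4, applied given $(\tau,\lambda)$ with $\nu=Q_n$, shows that $\mathbb P(T_3>\varepsilon)$ is exponentially small.

By Lemma 2, the events $T_2>\varepsilon$ and $T_3>\varepsilon$ also have exponentially small $\mathbb P_0$-probability. By (6.1), so does the event $\int|p-p_0|\,dQ_n>3\varepsilon$. □

PROOF OF THEOREM 1. Under $\mathbb P$, the covariates are a sample from $Q$ independent of $p$. Hoeffding's inequality, applied given $p$, yields

$$\mathbb P\Big(\int|p-p_0|\,dQ>\int|p-p_0|\,dQ_n+\varepsilon\Big)\le e^{-2n\varepsilon^2}.\tag{6.2}$$

By Lemma 2, this event has exponentially small $\mathbb P_0$-probability. Combine this with the preceding proof. □

PROOF OF THEOREM 3. Take $K_1$ from (U) with $\delta=\varepsilon$. Let $J$ be the union of the intervals $[x_{i,n},x_{i+1,n})$ with $1\le i\le n$ and $S_{i,n}\le K_1/n$. Put $x^*=x_{i,n}$ on such an interval, and $x^*=x$ off $J$.

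The complement of $J$ has length at most $\varepsilon+K_1/n$, and

$$\int_J|p(x^*)-p_0(x^*)|\,dx\le K_1\int|p-p_0|\,dQ_n.$$

Since $|x-x^*|\le K_1/n$ and both $\mu$ and $p_0$ are uniformly continuous,

$$\int_a^b|p-p_0|\,dx\le\varepsilon+o(1)+K_1\int|p-p_0|\,dQ_n+L\int_a^b|W(x)-W(x^*)|\,dx,$$

where the $o(1)$ term is nonrandom.

By Theorem 2, the third term exceeds $\varepsilon$ with exponentially small $\mathbb P_0$-probability. For $\tau\ge\tau_n$ and $\lambda\le\lambda_n$, (4.2) and (G) bound the variance of $W(x)-W(x^*)$ by $CK_1^2\tau_n^{-1}\lambda_n^2/n^2=O(1/n)$. Lemma 4 with $\nu$ uniform on $[a,b]$, followed by Lemma 2, gives the same conclusion for the last term. Hence $\mathbb P_0(\int_a^b|p-p_0|\,dx>4\varepsilon)$ is exponentially small. □

## APPENDIX: WHY READINGS (a) AND (b) ARE NEEDED

The example below satisfies the printed hypotheses of [8] and has an inconsistent posterior. Its mechanism is that a very rough prior component reproduces the law of the data, as in Diaconis and Freedman [7]; see also Coram and Lalley [5].

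Let $Q$ be uniform on $[0,1]$, and let $H=\Phi$ be the standard normal distribution function, with density $\phi$. Take $\sigma_0(u,u')=\psi(u-u')$ with $\psi=\chi*\chi$, where $\chi$ is smooth, even and supported in $[-1/2,1/2]$, and $\int\chi^2=1$. The Fourier transform of $\psi$ is positive almost everywhere, so $\sigma_0$ is nonsingular and $\bar{\mathcal A}=C[0,1]$. Given $(\tau,\lambda)$, values of $W$ at points at least $1/\lambda$ apart are independent $N(0,1/\tau)$ variables.

Let $\tau$ be uniform on $[1,2]$ and independent of $\lambda$, with $\Pi_\lambda(\lambda>u)=\exp(-u^{1/10})$. Put

$$n_j=2^{4^j},\qquad\mu(x)=\sum_{j\ge1}n_j^{-1/4}\cos(2\pi n_jx),\qquad\eta_0=\mu/\sqrt2.$$

Here $\lambda_n=(cn)^{10}$, so the growth condition with $\lambda_n^{-2}$ holds for $\alpha=11$. We show that for small $\varepsilon$, the event $A=\{\int|p-p_0|\,dx\le\varepsilon\}$ satisfies $\mathbb P_0(A)\to0$ along $n=n_k$.

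*Change of measure.* With probability at least $1-1/n$, the covariates are pairwise at least $n^{-3}$ apart. For such covariates, and given $\lambda>n^3$ and $\tau\le1+1/n$, the $Y_i$ are independent under $\mathbb P$ with means

$$\Phi\big(\mu(X_i)/\sqrt{1+1/\tau}\big)=p_0(X_i)+O(1/n).$$

Thus $m$ is at least a constant times $n^{-1}\exp(-n^{3/10})f_{p_0}$. By (3.1), events of $\mathbb P$-probability $O(e^{-c'\sqrt n})$ have $\mathbb P_0$-probability tending to zero.

*The case $\lambda>q$, where $q=\sqrt n$.* For each $x\in[0,1/q)$, the values $W(x+j/q)$, $0\le j<q$, are conditionally independent. Jensen's inequality in $x$ bounds the conditional prior mean of $\exp(-q\int|p-p_0|\,dx)$ by $\rho^q$, where $\rho=\sup_{x,\tau}\mathrm E\,e^{-|p(x)-p_0(x)|}<1$. Hence $\mathbb P(A,\lambda>q)\le(e^\varepsilon\rho)^q$, which suffices if $e^\varepsilon\rho<1$.

*The case $\lambda\le q$.* Put $\kappa=n^{-1/4}$, $g(x)=\cos(2\pi nx)$ and $x^*=\lfloor nx\rfloor/n$. Let $\mu_-$ be the sum of the terms of $\mu$ with $j<k$. Then $\mu=\mu_-+\kappa g+O(\kappa^2)$ and $\mu_-(x)-\mu_-(x^*)=O(\kappa^2)$. With $V=\mu_-+W$ and $V_0=\mu_-/\sqrt2$, Taylor's formula gives

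$$\int g(p-p_0)=\int g\,\big(\Phi(V)-\Phi(V_0)\big)+\kappa\int g^2\big(\phi(V)-\phi(V_0)/\sqrt2\big)+O(\kappa^2).$$

Since $g$ integrates to zero over each period, the first integral on the right is at most $\int|W(x)-W(x^*)|\,dx+O(\kappa^2)$ in absolute value. Since $|V_0|\le1$, the difference $|\phi(V)-\phi(V_0)|$ is at most a constant times $|\Phi(V)-\Phi(V_0)|$. On $A$, for small $\varepsilon$ and large $n$, the second integral is therefore at least a constant $4\gamma>0$.

Writing $G=n^{-1}\sum_ig(X_i)Y_i$, we conclude that on $A$, for large $n$,

$$\Big(G-\int gp_0\Big)+\Big(\int gp-G\Big)+\int|W(x)-W(x^*)|\,dx\ge3\gamma\kappa.$$

Each of the three terms reaches $\gamma\kappa$ with probability $O(e^{-c'\sqrt n})$. For the first two, this is Hoeffding's inequality under $\mathbb P_0$ and $\mathbb P$ respectively. For the third, it follows under $\mathbb P$ on $\{\lambda\le q\}$ from (4.2) and Lemma 4.

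Hence $\mathbb P_0(A)\to0$, and the conclusion of Theorem 1 fails. By (6.2) and Lemma 2, also $\mathbb P_0(\int|p-p_0|\,dQ_n\le\varepsilon/2)\to0$. So the conclusion of Theorem 2 fails for some fixed designs. This shows that (a) is needed.

For (b), rewrite the same model with covariate $x^{1/21}$, inverse bandwidth $\lambda^{1/21}$ and kernel $\psi(u^{21}-u'^{\,21})$. Now $\lambda_n^2=O(n^{20/21})$, so the growth condition of [8] holds with $\alpha=1$, where the two exponents agree. The kernel is smooth and nonsingular, but its derivatives are unbounded, and the posterior is still inconsistent.
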